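# Quantum fields, embezzlement and three laboratories: No GHZ states from the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two observers who control complementary wedges can embezzle any entangled state from the vacuum of a relativistic quantum field. Van Luijk, Stottmeister and Wilming have asked whether the same is true for three or more observers when spacetime has more than two dimensions. We show that it is not, for any division of space into three or more sectors and for any three bounded convex regions. The only assumptions are locality, translation covariance, the spectrum condition and uniqueness of the vacuum. Without communication, the observers cannot even obtain a common random bit with error below a constant fixed by the geometry. Embezzlement of the GHZ state is also excluded for Reeh–Schlieder states and, for bounded regions with the split property, for all normal states. Nor can GHZ states be obtained with the help of an auxiliary system obeying Deutsch's consistency condition. Some condition on the regions is necessary: for suitably interlaced regions, the free scalar vacuum does embezzle GHZ states.

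## 1 Introduction

Embezzlement is the extraction of an entangled state from a resource by local unitaries, without communication and with an arbitrarily small change of the resource. It was discovered by van Dam and Hayden [1], and a version for any number of parties is due to Leung, Toner and Watrous [2]. In these works the resource depends on the required precision.

Van Luijk, Stottmeister, Werner and Wilming [3] found that in quantum field theory a single resource serves for all precisions. Relative to a wedge and its causal complement, the vacuum embezzles every bipartite state, and so does every other vector state. Van Luijk, Stottmeister and Wilming [4] then constructed $N$ commuting type $\mathrm{III}_1$ factors for which every state embezzles all $N$-partite states. They left open *whether the vacuum of a relativistic quantum field in more than two spacetime dimensions is a multipartite embezzling state*. To our knowledge this question has not been answered.

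The dimension matters because the split property rules out embezzlement between bounded regions at positive distance. In two or more space dimensions, however, any number of regions can meet at one point, like the slices of a cake. Every length scale near that point could then contribute multipartite entanglement.

Our problem is related to the study of Deutsch's condition [5] by Tolksdorf and Verch [6]. That condition, called the D-CTC condition, requires a subsystem to be in the same state before and after an interaction. Embezzlement is its approximate form, with the field as the subsystem, the state prescribed and the interaction to be found. Two arguments from [6] have counterparts here.

The first is Cesàro averaging along an orbit, with cancellations that keep the accumulated error bounded however long the orbit is [6, Prop. 3.3]. It loosely resembles our average of the translates of an observable over all length scales. The second is the use of a third region, together with the Reeh–Schlieder property, to turn a relation on one vector into an operator relation [6, Prop. 3.2]; we adapt it in Proposition 3.2(b).

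The results are as follows.

(I) Suppose that $N\ge3$ regions are *transversal* in the sense of Definition 2.1. This covers all divisions of space into sectors, as well as convex cones with a common vertex and bounded convex sets. Then the vacuum does not yield the GHZ state with error below a constant $\varepsilon_0>0$, even if it may be destroyed in the process. The constant is the same for all theories. In particular, the vacuum is not an embezzling state. The last conclusion extends to Reeh–Schlieder states and, for bounded regions with the split property, to all normal states.

(II) The bound persists if the parties may use an arbitrary entangled auxiliary system of type I, provided that it satisfies the D-CTC condition.

(III) For the free scalar field and every $N$, there are non-transversal regions for which the vacuum embezzles the GHZ state.

The reason for (I) is simple. An observable that is perfectly correlated across a flat boundary creates from the vacuum an excitation whose total momentum is almost lightlike and normal to that boundary. Three parties have boundaries with different normals, and no momentum fits all of them.

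Several earlier ideas should be mentioned. Combining locality with the spectrum condition to insert a function of energy and momentum into a correlation function is familiar from Fredenhagen's cluster theorem [7]. Here the function is scale invariant, so that neither a mass gap nor a distance between the regions is needed. The obstruction is of the kind found by Witsenhausen [8] for classical sources. It is known that GHZ states cannot be produced from bipartite sources [9], but the vacuum is not given as a network of such sources. With local filtering, multipartite entanglement can be extracted from the vacuum [10], so the absence of communication and post-selection is essential. Repeated use of an auxiliary system, as in our proof of (II), is standard in the theory of correlated catalysis [11, 12].

Section 2 describes the setting. Results (I) and (II) are proved in Section 3, and (III) in Section 4. Section 5 is a conclusion, and two elementary lemmas are proved in Section 6.

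## 2 Local operations in a vacuum representation

### 2.1 Algebraic quantum field theory

Spacetime is $\mathbb R^{1+s}$ with $s\ge2$. We consider an isotonous family of von Neumann algebras $\mathcal N(O)$ on a Hilbert space $\mathcal H$, indexed by open regions [13]. The standing assumptions are these.

- Algebras of spacelike separated regions commute.
- There is a continuous unitary representation $U(t,x)=e^{i(tH-x\cdot P)}$ of the translations, and $\alpha_{(t,x)}=\mathrm{Ad}\,U(t,x)$ maps $\mathcal N(O)$ onto $\mathcal N(O+(t,x))$.
- The spectrum condition $|P|\le H$ holds.
- $\ker H=\mathbb C\Omega$ for a unit vector $\Omega$.

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$, and $E$ for the spectral measure of $H$. On $(\ker H)^\perp$ the velocity $V=P/H$ is defined. Its joint spectrum lies in the closed unit ball $\mathbb B\subset\mathbb R^s$.

Two further properties are used only where stated. A vector has the *Reeh–Schlieder property* if it is cyclic for $\mathcal N(O)$ for every non-empty $O$. Under weak additivity this holds for $\Omega$ and for all vectors of bounded energy [13]. The *split property* is used in the following form: if $O,\tilde O$ are bounded and their closures are spacelike separated, then $\mathbf{ab}\mapsto\mathbf a\otimes\mathbf b$ extends to an isomorphism of $\mathcal N(O)\vee\mathcal N(\tilde O)$ onto $\mathcal N(O)\bar\otimes\mathcal N(\tilde O)$.

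### 2.2 Transversal regions

Let $N\ge3$, and let $G_1,\dots,G_N\subset\mathbb R^s$ be disjoint, non-empty open sets. Party $j$ controls $\mathcal N(O_j)$, where $O_j$ is the set of all $(t,x)$ such that the closed ball of radius $|t|$ around $x$ lies in $G_j$.

**Definition 2.1.** Let $e\in\mathbb R^s$ be a unit vector and $0<c\le1$. The pair $(e,c)$ *separates* $G_i$ from $G_j$ if
$$\operatorname{dist}(G_i,\,G_j+ye)\ge cy\qquad\text{for all }y\ge0 .$$
The family $G_1,\dots,G_N$ is *transversal* if for every $v\in\mathbb B$ there is a pair $(e,c)$, separating two of its members, such that $|v\cdot e|<c$.

If $(e,c)$ separates $G_i$ from $G_j$, then $O_j+(t,ye)$ is spacelike to $O_i$ whenever $|t|\le cy$. Transversality is preserved when the sets are made smaller or further sets are added.

**Lemma 2.1.** *The family is transversal if three of its members are*

*(i) bounded and convex, or*

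*(ii) convex cones with a common vertex, or*

*(iii) of the form $\Sigma\times\mathbb R^{s-2}$, where the $\Sigma$ are planar sectors with a common vertex and arbitrary opening angles.*

The proof is in the Appendix. The sets are allowed to touch.

### 2.3 Embezzlement and shared bits

**Definition 2.2.** Let $\psi\in(\mathbb C^d)^{\otimes N}$ be a unit vector. A unit vector $\Psi\in\mathcal H$ *embezzles* $\psi$ if for every $\varepsilon>0$ there are unitaries $u_j\in\mathcal N(O_j)\otimes M_d$, with $u_j$ acting on the $j$-th factor $\mathbb C^d$, such that
$$\|u_1\cdots u_N\,\Psi\otimes|0\cdots0\rangle-\Psi\otimes\psi\|<\varepsilon .$$
It is an *embezzling state* if it embezzles all $\psi$, for all $d$.

We shall exclude a much weaker task, in which the resource need not be returned. A normal state $\varphi$ *yields* $\psi$ *with error* $\varepsilon$ if there are unital completely positive maps $T_j:M_d\to\mathcal N(O_j)$ such that the density matrix $\varrho$ defined by
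$$\operatorname{Tr}\varrho\,(q_1\otimes\cdots\otimes q_N)=\varphi\big(T_1(q_1)\cdots T_N(q_N)\big)$$
satisfies $\langle\psi,\varrho\psi\rangle\ge1-\varepsilon$.

If $\Psi$ embezzles $\psi$, then repeating the procedure shows that it embezzles $\psi^{\otimes n}$. Taking $T_j(q)=\langle0|u_j^*(1\otimes q)u_j|0\rangle$, we see that $\Psi$ yields every $\psi^{\otimes n}$ with arbitrarily small error.

Let $\mathrm{GHZ}=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, and let $Z$ be the diagonal Pauli matrix. Suppose that $\varphi=\langle\Psi,\cdot\,\Psi\rangle$ yields GHZ with error $\varepsilon$. The self-adjoint contractions $\mathbf a_j=T_j(Z)$ then satisfy, for $i\ne j$,
$$\varphi(\mathbf a_i\mathbf a_j)\ge1-2\varepsilon,\qquad\|(\mathbf a_i-\mathbf a_j)\Psi\|\le2\sqrt\varepsilon,\qquad|\varphi(\mathbf a_j)|\le2\sqrt\varepsilon. \tag{2.1}$$
The first bound holds because the two $Z$-outcomes differ with probability at most $\varepsilon$. The second follows from the first. The third follows from $\|\varrho-|\psi\rangle\langle\psi|\|_1\le2\sqrt\varepsilon$.

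The next lemma expresses that a normal state on a tensor product contains only finitely many independent shared bits. It is also proved in the Appendix.

**Lemma 2.2.** *Let $\varrho$ be a normal functional on $\mathcal M_1\bar\otimes\mathcal M_2$. For $n$ large enough, there are no contractions $\mathbf a^{(k)}\in\mathcal M_1$, $\mathbf b^{(l)}\in\mathcal M_2$, $1\le k,l\le n$, with*
$$|\varrho(\mathbf a^{(k)}\otimes\mathbf b^{(l)})-\delta_{kl}|\le\tfrac14\qquad\text{for all }k,l .$$

## 3 Embezzlement and the D-CTC condition for transversal regions

The basic estimate will be needed for several copies of the field and in the presence of auxiliary systems. We therefore work on
$$\mathcal H^{\otimes n}\otimes\mathcal H_0\otimes\mathcal H_1\otimes\cdots\otimes\mathcal H_N,$$
and give party $j$ the algebra $\tilde{\mathcal N}_j=\mathcal N(O_j)^{\bar\otimes n}\,\bar\otimes\,\mathsf B(\mathcal H_j)$. The space $\mathcal H_0$ serves to purify mixed states. Translations act on the field factors only, and $U,H,P,V,E$ now refer to this representation. It again satisfies $|P|\le H$.

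For $h\in C_0^\infty(\mathbb R,\mathbb R)$ and $\kappa>0$ put
$$\hat h(k)=\int h(w)e^{ikw}\,dw,\qquad h^{[\kappa]}(v)=\frac1{2\pi}\int_{-\kappa}^{\kappa}\Big(1-\frac{|k|}\kappa\Big)\hat h(k)e^{-ikv}\,dk .$$
These Cesàro means are convolutions of $h$ with the Fejér kernel. They are non-negative if $h\ge0$, and they converge uniformly to $h$ as $\kappa\to\infty$.

**Lemma 3.1.** *Let $(e,c)$ separate $G_i$ from $G_j$, let $h\in C_0^\infty((-c,c),\mathbb R)$, and let $\tau>0$. Define $g=0$ on $\ker H$ and*
$$g=\int_0^{\tau H}\Big(1-\frac k{\tau H}\Big)\hat h(k)\,e^{-ik\,e\cdot V}\,dk\qquad\text{on }(\ker H)^\perp .$$
*Then $\|g\|\le\|\hat h\|_1$, and $\operatorname{Re}g=\pi h^{[\tau H]}(e\cdot V)$ on $(\ker H)^\perp$. For all self-adjoint contractions $\mathbf a\in\tilde{\mathcal N}_i$, $\mathbf b\in\tilde{\mathcal N}_j$ and all unit vectors $\Psi$ in the domain of $H$,*
$$|\operatorname{Re}\langle\mathbf a\Psi,g\,\mathbf b\Psi\rangle|\le2\tau\,\|h'\|_1\,\|H\Psi\| . \tag{3.1}$$

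*Proof.* The first two statements follow from the definition and from $\hat h(-k)=\overline{\hat h(k)}$.

Let $y\ge0$, $|w|<c$ and $z=(yw,ye)$. The self-adjoint operators $\mathbf a$ and $\alpha_z(\mathbf b)$ commute, so
$$\langle\Psi,\mathbf a\,\alpha_z(\mathbf b)\Psi\rangle=\langle\mathbf a\Psi,U(z)\,\mathbf b\,U(-z)\Psi\rangle$$
is real. By the spectrum condition, $\|U(-z)\Psi-\Psi\|\le2y\|H\Psi\|$. Hence
$$|\operatorname{Im}\langle\mathbf a\Psi,U(yw,ye)\mathbf b\Psi\rangle|\le2y\|H\Psi\| . \tag{3.2}$$

For $0<\eta<\tau$, form the average
$$m_\eta=\int_\eta^\tau\Big(1-\frac y\tau\Big)\frac{dy}y\int h'(w)\,U(yw,ye)\,dw .$$
The weight is real, so (3.2) gives
$$|\operatorname{Im}\langle\mathbf a\Psi,m_\eta\mathbf b\Psi\rangle|\le2\tau\|h'\|_1\|H\Psi\| .$$

Since $\int h'=0$, the operator $m_\eta$ vanishes on $\ker H$. On the orthogonal complement, integration by parts gives
$$\int h'(w)\,U(yw,ye)\,dw=-iyH\,\hat h(yH)\,e^{-iyH\,e\cdot V}.$$
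Substituting $k=yH$ in the joint spectral representation, we obtain
$$m_\eta=-i\int_{\eta H}^{\tau H}\Big(1-\frac k{\tau H}\Big)\hat h(k)\,e^{-ik\,e\cdot V}\,dk .$$
Thus $\|m_\eta\|\le\|\hat h\|_1$, although the total weight in $m_\eta$ diverges as $\eta\to0$. By dominated convergence $m_\eta\to-ig$ strongly, and (3.1) follows. $\square$

**Proposition 3.1.** *Let $G_1,\dots,G_N$ be transversal. There is a constant $C$, depending only on these sets, with the following property. Let $\mathbf a_j\in\tilde{\mathcal N}_j$ be self-adjoint contractions, let $\Psi$ be a unit vector in the domain of $H$, and put $\delta=\max_{i,j}\|(\mathbf a_i-\mathbf a_j)\Psi\|$. Then, for all $l$ and all $\Lambda>0$,*
$$\|E([\Lambda,\infty))\,\mathbf a_l\Psi\|^2\le C\Big(\delta+\frac{\|H\Psi\|}\Lambda\Big). \tag{3.3}$$
*In particular, if $H\Psi=0$, then*
$$\|(1-E(\{0\}))\,\mathbf a_l\Psi\|^2\le C\delta . \tag{3.4}$$

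*Proof.* By compactness, finitely many slabs $\{v:|v\cdot e_r|<c_r\}$ cover $\mathbb B$, where $(e_r,c_r)$ separates $G_{i_r}$ from $G_{j_r}$. They still cover $\mathbb B$ when the $c_r$ are decreased slightly. We can therefore choose $0\le h_r\in C_0^\infty((-c_r,c_r))$ with $\sum_rh_r(v\cdot e_r)\ge2$ on $\mathbb B$. By uniform convergence of the Cesàro means there is $\kappa_0>0$ such that
$$\sum_rh_r^{[\kappa]}(v\cdot e_r)\ge1\qquad(v\in\mathbb B,\ \kappa\ge\kappa_0).$$

Put $\tau=\kappa_0/\Lambda$, and let $g_r$ be the operator of Lemma 3.1 for $h_r$. All the Cesàro means are non-negative, so
$$\sum_r\operatorname{Re}g_r\ge\pi E([\Lambda,\infty)).$$
The vector $\xi=\mathbf a_l\Psi$ is within $\delta$ of both $\mathbf a_{i_r}\Psi$ and $\mathbf a_{j_r}\Psi$. Hence (3.1) gives
$$\operatorname{Re}\langle\xi,g_r\xi\rangle\le2\|\hat h_r\|_1\,\delta+2\tau\|h_r'\|_1\|H\Psi\| .$$
Summing over $r$ proves (3.3). Letting $\Lambda\to0$ proves (3.4). $\square$

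Inequality (3.4) says that an observable of which all parties hold a copy is almost constant in the vacuum. The theory does not enter the constant $C$, so adding fields or lowering masses is of no help. We now obtain result (I).

**Proposition 3.2.** *Let $G_1,\dots,G_N$ be transversal. There is $\varepsilon_0>0$, depending only on these sets, such that the following hold.*

*(a) The vacuum does not yield GHZ with error $\varepsilon_0$.*

*(b) If $\Omega$ and the unit vector $\Psi$ have the Reeh–Schlieder property, then $\Psi$ does not yield GHZ with arbitrarily small error.*

*(c) If the $G_j$ are bounded and the split property holds, then for every normal state there is an $n$ such that it does not yield $\mathrm{GHZ}^{\otimes n}$ with error $\varepsilon_0$.*

*In each case a vector inducing the state in question does not embezzle GHZ, and so is not an embezzling state.*

*Proof.* (a) Suppose that the vacuum yields GHZ with error $\varepsilon<1/2$. By (2.1),
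$$\|\mathbf a_1\Omega\|\ge1-2\varepsilon,\qquad\omega(\mathbf a_1)^2\le4\varepsilon,\qquad\delta\le2\sqrt\varepsilon .$$
The left side of (3.4) equals $\|\mathbf a_1\Omega\|^2-\omega(\mathbf a_1)^2$. Therefore
$$(1-2\varepsilon)^2-4\varepsilon\le2C\sqrt\varepsilon,$$
which is false for small $\varepsilon$.

(b) Suppose that there is a sequence of operations with errors tending to zero, and let $\mathbf a_j^\nu$ be the corresponding contractions. By (2.1), $(\mathbf a_i^\nu-\mathbf a_j^\nu)\Psi\to0$.

Choose a third party $k\ne i,j$. The operators $\mathbf a_i^\nu-\mathbf a_j^\nu$ are uniformly bounded and commute with $\mathcal N(O_k)$, and $\mathcal N(O_k)\Psi$ is dense. Hence they tend to zero strongly, and in particular on $\Omega$. Now (3.4) gives
$$(\mathbf a_1^\nu-\omega(\mathbf a_1^\nu))\,\Omega\to0 .$$
As $\mathcal N(O_2)\Omega$ is dense, the same argument shows that $\mathbf a_1^\nu-\omega(\mathbf a_1^\nu)\to0$ strongly. The variance of $\mathbf a_1^\nu$ in $\Psi$ therefore tends to $0$. By (2.1) it tends to $1$, a contradiction.

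(c) Let the state be induced by $\Psi\in\mathcal H\otimes\mathcal H_0$. Suppose that it yields $\mathrm{GHZ}^{\otimes n}$ with error $\varepsilon_0$ for every $n$. Let $\mathbf a_j^{(k)}$ be the image under $T_j$ of $Z$ on the $k$-th qubit. Then (2.1) holds for each $k$, and
$$|\langle\Psi,\mathbf a_1^{(k)}\mathbf a_2^{(l)}\Psi\rangle-\delta_{kl}|\le2\sqrt{\varepsilon_0}. \tag{3.5}$$

After relabelling, some $(e,c)$ separates $G_1$ from $G_2$. We make three choices, all independent of $n$:

- a unit vector $\Psi_0$ in the domain of $H$ with $\|\Psi-\Psi_0\|\le\sqrt{\varepsilon_0}$;
- a number $\Lambda>0$ with $\|H\Psi_0\|\le\Lambda\sqrt{\varepsilon_0}$;
- a number $y>0$ with $y(\Lambda+\|H\Psi_0\|)\le\sqrt{\varepsilon_0}$.

For $\Psi_0$ we have $\delta\le4\sqrt{\varepsilon_0}$, so (3.3) gives $\|E([\Lambda,\infty))\mathbf a_2^{(l)}\Psi_0\|^2\le5C\sqrt{\varepsilon_0}$. Consequently,
$$\begin{aligned}\|\alpha_{(0,ye)}(\mathbf a_2^{(l)})\Psi_0-\mathbf a_2^{(l)}\Psi_0\|&\le\|(U(0,-ye)-1)\Psi_0\|+\|(U(0,ye)-1)\mathbf a_2^{(l)}\Psi_0\|\\&\le\sqrt{\varepsilon_0}+2(5C\sqrt{\varepsilon_0})^{1/2}.\end{aligned} \tag{3.6}$$

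The sets $G_1$ and $G_2+ye$ are bounded and at positive distance. By the split property,
$$\varrho(\mathbf a\otimes\mathbf b)=\langle\Psi_0,\mathbf a\,\alpha_{(0,ye)}(\mathbf b)\Psi_0\rangle$$
defines a normal state on $\mathcal N(O_1)\bar\otimes\mathcal N(O_2)$, and this state does not depend on $n$. By (3.5) and (3.6),
$$|\varrho(\mathbf a_1^{(k)}\otimes\mathbf a_2^{(l)})-\delta_{kl}|\le5\sqrt{\varepsilon_0}+2(5C\sqrt{\varepsilon_0})^{1/2}.$$
The right side is at most $1/4$ if $\varepsilon_0$ is small in terms of $C$. For large $n$ this contradicts Lemma 2.2.

The final statement follows from the remarks after Definition 2.2. $\square$

Parts (a) and (b) use only the outcomes of the $Z$-measurements. They therefore exclude a shared classical random bit as well. In (c), by contrast, $n$ has to depend on the state, because a normal state may have been prepared so as to contain finitely many GHZ states.

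We next let the parties borrow an auxiliary system. It consists of Hilbert spaces $\mathcal H_1,\dots,\mathcal H_N$, of any dimension, and a density matrix $\sigma$ on their tensor product. Party $j$ also has a blank register $\mathcal L_j$, containing an output qubit and prepared in a fixed pure state. It applies a unitary $u_j\in\mathcal N(O_j)\bar\otimes\mathsf B(\mathcal H_j\otimes\mathcal L_j)$.

Put $u=u_1\cdots u_N$, and let $\varrho_A$ be the product of the vacuum and the blank states. Deutsch's condition [5] for the auxiliary system reads
$$\operatorname{Tr}_A\big(u(\varrho_A\otimes\sigma)u^*\big)=\sigma, \tag{3.7}$$
where the trace is over the field and the registers. The final state of the field and the final correlations are unrestricted.

**Proposition 3.3.** *Let $G_1,\dots,G_N$ be transversal. There is $\varepsilon_1>0$, depending only on these sets, such that whenever (3.7) holds, the state $\varrho$ of the output qubits satisfies $\langle\mathrm{GHZ},\varrho\,\mathrm{GHZ}\rangle<1-\varepsilon_1$.*

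*Proof.* Suppose that the fidelity is at least $1-\varepsilon$. Run the operation $n$ times on the same auxiliary system, each time with a new copy of the field in its vacuum and new registers. By (3.7), the auxiliary system enters every round in the state $\sigma$. Hence every round has output state $\varrho$. By the union bound, the outputs of any two rounds have fidelity at least $1-2\varepsilon$ with $\mathrm{GHZ}^{\otimes2}$.

Take $Z$ on the $k$-th output qubit of party $j$, pass to the Heisenberg picture, and evaluate in the blank states of that party. This gives a self-adjoint contraction $\mathbf a_j^{(k)}\in\tilde{\mathcal N}_j$. Let $\Psi=\Omega^{\otimes n}\otimes\chi$, where $\chi$ purifies $\sigma$. Then (2.1) holds for each $k$, and
$$|\langle\mathbf a_1^{(k)}\Psi,\mathbf a_2^{(l)}\Psi\rangle-\delta_{kl}|\le2\sqrt{2\varepsilon}.$$

We have $H\Psi=0$. Moreover,
$$E(\{0\})\,\mathbf a_j^{(k)}\Psi=\Omega^{\otimes n}\otimes\bar{\mathbf a}_j^{(k)}\chi,\qquad\bar{\mathbf a}_j^{(k)}=(\omega^{\otimes n}\otimes\mathrm{id})(\mathbf a_j^{(k)})\in\mathsf B(\mathcal H_j).$$
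The constant in (3.4) does not depend on $n$. Writing $\sigma_{12}$ for the partial state on $\mathcal H_1\otimes\mathcal H_2$, we obtain
$$\big|\operatorname{Tr}\sigma_{12}(\bar{\mathbf a}_1^{(k)}\otimes\bar{\mathbf a}_2^{(l)})-\delta_{kl}\big|\le2\sqrt{2\varepsilon}+2C\sqrt\varepsilon .$$
If the right side is at most $1/4$, this contradicts Lemma 2.2 for large $n$. $\square$

It matters here that (3.7) holds exactly. If an arbitrarily small error is tolerated and the auxiliary system may grow as the error decreases, the construction of [2] produces GHZ states without any field.

## 4 The free scalar field on interlaced regions

One might suspect that Proposition 3.2 holds for all choices of regions. This is not so. Consider the free scalar field of mass $m\ge0$ in its Fock representation, with time-zero fields $\phi,\pi$ and one-particle energy $\mu=(-\Delta+m^2)^{1/2}$.

**Proposition 4.1.** *For every $N$ there are disjoint open sets $G_1,\dots,G_N\subset\mathbb R^s$ such that $\Omega$ embezzles the $N$-party GHZ state. If $m=0$, they can be chosen bounded.*

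*Proof.* It suffices to find, for each $\varepsilon>0$, bounded sets for which the inequality of Definition 2.2 holds. Indeed, we can then take such configurations for $\varepsilon=1,\frac12,\frac13,\dots$, translate them into disjoint cubes, and form the unions. For $m=0$, dilation covariance allows us to shrink the cubes so that their union is bounded.

*Step 1: a transformation of $M$ oscillators.* Choose real orthonormal functions $e_1,\dots,e_M$ whose Fourier transforms lie in $C_0^\infty(\mathbb R^s\setminus\{0\})$. Put $f_l=\mu^{1/2}e_l$ and $g_l=\mu^{-1/2}e_l$. Then $X_l=\phi(f_l)$ and $Y_l=\pi(g_l)$ are the canonical pairs of $M$ oscillators. Fock space factorizes as $L^2(\mathbb R^M)\otimes\mathcal H'$, with $\Omega=\psi_0\otimes\Omega'$ and $\psi_0(x)\propto e^{-|x|^2/2}$.

We use the sorting device of [1]. Tile $\mathbb R^M$ by cubes $Q_1,Q_2,\dots$ of side $r$, numbered by increasing distance of their centres $z_k$ from the origin. Let $v_M$ be the volume of the unit ball. Comparing volumes shows that, for fixed $M$ and uniformly in $k$,
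$$|x|=(kr^M/v_M)^{1/M}+O(r)\qquad(x\in Q_k). \tag{4.1}$$

Fix $K$, and choose a permutation $(k,b)\mapsto(k',b')$ of $\{1,\dots,2K\}\times\{0,1\}$ that sends $(2k-1+b,0)$ to $(k,b)$ for $k\le K$ and $b\in\{0,1\}$. For any $M$ canonical pairs $(x,p)$, the operator
$$u(x,p)=\sum_{k,b}e^{-i(z_{k'}-z_k)\cdot p}\,1_{Q_k}(x)\otimes|b'\rangle\langle b|\;+\;\Big(1-\sum_{k\le2K}1_{Q_k}(x)\Big)\otimes1$$
is unitary.

Apply $u(X,Y)$ to $\psi_0\otimes|0\rangle$. For $k\le K$, the $b$-component of the result on $Q_k$ is a translate of $\psi_0|_{Q_{2k-1+b}}$. Let $K\to\infty$ and then $r\to0$. By (4.1) and dominated convergence, both components tend in $L^2$ to $\psi_0(2^{1/M}x)$. The limit vector is thus
$$\psi_M\otimes\frac{|0\rangle+|1\rangle}{\sqrt2},\qquad\psi_M(x)=\sqrt2\,\psi_0(2^{1/M}x).$$
A Gaussian integral gives $\langle\psi_M,\psi_0\rangle=\cosh(M^{-1}\log2)^{-M/2}$, which tends to $1$ as $M\to\infty$. We can therefore fix $M,r,K$ such that
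$$\Big\|u(X,Y)\,\Omega\otimes|0\rangle-\Omega\otimes\frac{|0\rangle+|1\rangle}{\sqrt2}\Big\|<\varepsilon . \tag{4.2}$$

*Step 2: distributing the oscillators.* For $\nu\in\mathbb N$, take the stripes
$$G_j^\nu=\{x\in(-\nu,\nu)^s:\ \nu x_1\in(j-1,j)+N\mathbb Z\}.$$
As $\nu\to\infty$, $N1_{G_j^\nu}\to1$ weakly-$*$ in $L^\infty$. The Fourier transforms of $Nf_l1_{G_j^\nu}$ therefore converge pointwise to that of $f_l$, and they are bounded in $L^\infty\cap L^2$. The function $\mu(k)^{-1}$ is locally integrable and tends to zero at infinity. Hence
$$\|\mu^{-1/2}(Nf_l1_{G_j^\nu}-f_l)\|\to0 . \tag{4.3}$$

Next, test functions whose supports avoid finitely many hyperplanes $x_1=\text{const}$ are dense in $H^{1/2}(\mathbb R^s)$. Indeed, a distribution supported on these hyperplanes has a Fourier transform that is an exponential polynomial in $k_1$, and so it lies in $H^{-1/2}$ only if it vanishes. After multiplying by a cutoff, we obtain real functions $g_l^\nu\in C_0^\infty(\bigcup_jG_j^\nu)$ with $g_l^\nu\to g_l$ in $H^{1/2}$.

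The matrices
$$A^{j,\nu}_{ll'}=N\int_{G_j^\nu}f_l\,g_{l'}^\nu$$
tend to the identity. For large $\nu$, define
$$x_{j,l}=\sum_{l'}(A^{j,\nu})^{-1}_{ll'}\,\phi(Nf_{l'}1_{G_j^\nu}),\qquad p_{j,l}=\pi(g_l^\nu1_{G_j^\nu}).$$
For each $j$ these are $M$ exact canonical pairs, affiliated with the algebra of party $j$. Thus $u_j=u(x_j,p_j)$ is an admissible local unitary.

Weyl operators depend strongly continuously on the one-particle vector. By (4.3) and the choice of $g_l^\nu$, we have for all $t\in\mathbb R^M$ the strong limits
$$e^{it\cdot x_j}\to e^{it\cdot X},\qquad\prod_je^{it\cdot p_j}\to e^{it\cdot Y}.$$
The boundaries of the cubes are null sets for the spectral measure of $X$, so also $1_{Q_k}(x_j)\to1_{Q_k}(X)$ strongly.

*Step 3: the joint operation.* Expand $u_1\cdots u_N\,\Omega\otimes|0\cdots0\rangle$, counting the complement of $Q_1\cup\dots\cup Q_{2K}$ as one further cell with zero displacement. The sum is finite. Operators of different parties commute, so in each term all projections can be placed to the right of all displacements.

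Terms in which two parties have different cells tend to zero. If all parties have the cell $Q_k$, and $(k,0)\mapsto(k',b')$, the term tends to
$$e^{-i(z_{k'}-z_k)\cdot Y}\,1_{Q_k}(X)\,\Omega\otimes|b'\cdots b'\rangle .$$
The limit of the sum is therefore the image of $u(X,Y)\,\Omega\otimes|0\rangle$ under the isometry $|b\rangle\mapsto|b\cdots b\rangle$. By (4.2), it is at distance less than $\varepsilon$ from $\Omega\otimes\mathrm{GHZ}$. The same then holds for large finite $\nu$. $\square$

On fine stripes, every party sees almost the same long-wavelength field $\phi$, and the parties can jointly displace it. Proposition 3.1 shows that transversal regions never share an observable in this way.

## 5 Conclusion

The bipartite embezzlement property of the vacuum does not extend to three or more parties who divide space into sectors or convex cones, or who occupy bounded convex regions. For these configurations the question raised in [4] has a negative answer in every theory and in every spacetime dimension greater than two. The failure is quantitative and already concerns a single shared bit. It is not cured by additional fields or by an auxiliary system that satisfies the D-CTC condition.

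Proposition 4.1 shows that the outcome depends on the shape of the regions. We have not determined whether some irregular choice of regions allows the vacuum to embezzle *all* multipartite states, as opposed to the GHZ state. The second question in [4], on an operator-algebraic characterization of multipartite embezzlement, is not addressed here.

## 6 Appendix

*Proof of Lemma 2.1.* If two of the sets lie on opposite sides of a hyperplane with unit normal $n$, then $(n,1)$ separates them for a suitable sign of $n$. The condition $|v\cdot n|<1$ holds for all $v\in\mathbb B$ except $\pm n$. Two non-parallel separating hyperplanes therefore imply transversality.

In cases (i) and (ii), each of the three pairs is separated by a hyperplane. Suppose that all three hyperplanes have the normal $n$. Then the projections of the sets onto $\mathbb Rn$ are three disjoint open intervals.

In case (ii) this is impossible, because each projection contains a half-line starting at the projection of the vertex. In case (i), the two outer intervals are at positive distance. The corresponding sets are bounded, so they are also separated by a slightly tilted hyperplane. Here we use $s\ge2$.

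In case (iii), enlarge the three sectors until their closures fill the plane. At least two of them have angle less than $\pi$. In suitable polar coordinates these are
$$\Sigma_2=\{0<\theta<\alpha\},\qquad\Sigma_3=\{-\beta<\theta<0\},\qquad\alpha,\beta<\pi .$$
Let $e$ be the unit vector with $\theta=0$, and let $n$ be a unit vector in the plane orthogonal to $e$. The hyperplane with normal $n$ separates $G_2$ from $G_3$.

Put $\gamma=\min(\alpha,\beta,\pi-\alpha)$. The sector $\{-\gamma<\theta<\alpha\}$ is a convex cone disjoint from $\Sigma_1$. It contains $\Sigma_2$ and the open disc of radius $y\sin\gamma$ around $ye$, and hence their sum. Thus $(e,\sin\gamma)$ separates $G_1$ from $G_2$. Since $n\cdot e=0$, this pair covers the two remaining velocities $\pm n$. $\square$

*Proof of Lemma 2.2.* The functional $\varrho$ is a norm limit of finite sums of normal product functionals. Hence the set $\{\varrho(\mathbf a\otimes\cdot\,):\|\mathbf a\|\le1\}$ is totally bounded in the predual of $\mathcal M_2$. If contractions as in the statement exist, evaluation at $\mathbf b^{(k)}$ shows that $\varrho(\mathbf a^{(k)}\otimes\cdot\,)$ and $\varrho(\mathbf a^{(l)}\otimes\cdot\,)$ are at distance at least $1/2$ for $k\ne l$. This bounds $n$. $\square$
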